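\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\done}{\ \rule{0.5em}{0.5em}}
\newcommand{\axiom}[1]{\par\medskip\noindent\textbf{#1}:}
\newcommand{\step}[1]{\par\medskip\textbf{Step #1}.}

\begin{document}

\title{Power evaluation of health and productivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen, Moreno-Ternero and \O sterdal (2026) characterize the social preferences that add up a concave power of individual lifetimes, weighted by health and productivity. Their proof rests on Debreu's additive representation theorem and on the Bergson-Samuelson theorem. This paper gives a short, self-contained proof that needs neither. Each distribution is replaced by an equivalent lifetime for a single individual. Merging two lifetimes in this way obeys the binomial formula for a square, and evaluating that formula at a maximum and at a minimum forces the power form.
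\end{abstract}

\section{Introduction}

A policymaker who cares about how life years are distributed must decide how quickly the social value of an extra year declines. Power functions reduce that decision to one parameter. Hougaard et al.\ (2013) gave axiomatic foundations for them in the evaluation of population health. Hansen et al.\ (2024) added productivity to the model, and Hansen et al.\ (2026) characterized power evaluation in the enlarged setting. The central result of the latter paper is its Theorem 3: a list of core axioms, together with time scale independence, characterizes the functions $\sum_i\varphi(a_i,p_i)t_i^\gamma$ with $0<\gamma<1$. All the subsequent results there are derived from it.

The existing proof calls on two substantial theorems. An additive representation is imported from Hansen et al.\ (2024, Theorem 10), which relies on Debreu (1960). After the equivalent lifetimes of individuals have been put in multiplicative form, the Bergson-Samuelson theorem (Burk, 1936; Samuelson, 1965) lists the additive representations that are scale independent. Two of the three families on that list are then discarded.

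A separate literature derives power sums from associativity, a condition that is also at the heart of the theory of means (Kolmogorov, 1930; Nagumo, 1930). The work closest to ours is Bohnenblust (1940). He showed that an operation on $\R_+$ that is commutative, associative, nondecreasing and homogeneous of degree one, with neutral element $0$, is either the maximum or $(x^\gamma+y^\gamma)^{1/\gamma}$ for some $\gamma>0$.\footnote{See Gardner et al.\ (2013, Section 3) for this statement and for related results of Acz\'el and Pearson.} The usual argument combines $1$ with itself $k$ times, shows that the resulting sequence is multiplicative in $k$, proves that monotone multiplicative sequences are powers, deduces the formula on a dense set, and extends it by approximation. Aubrun and Nechita (2011) characterize the $\ell_p$ norms by reading the exponent off the vector $(1,1)$ and studying high tensor powers.

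This paper proves the characterization directly from the axioms. We ask how long \emph{one} healthy and productive individual must live, when nobody else has any lifetime, to match a whole distribution. That question produces an operation of Bohnenblust's kind, with no need for an additive representation. The formula for this operation is a case of his theorem, but we prove it here, and we replace the stages just listed by one inequality: the expansion of a square at an extreme point. Applying a product construction to an extremizer is a familiar device in the study of sharp inequalities (e.g., Lieb, 1990), although we know of no earlier use of it for this problem. The proof takes only two facts from analysis: intervals are connected, and a continuous function on a compact set attains its extreme values.

Section 2 sets out the model. Section 3 states the theorem, and Section 4 recovers the more specific evaluation functions. Section 5 comments on the scope of the argument. The Appendix contains the proofs.

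\section{Preliminaries}

\subsection{Definitions}

The model and the axioms are those of Hansen et al.\ (2024, 2026). Each individual $i\in N=\{1,\dots,n\}$ has a \emph{profile} $d_i=(a_i,p_i,t_i)\in A\times[0,1]\times\R_+$, which records a health state, a productivity level and a lifetime. The set $A$ is arbitrary and contains a state $a_\ast$, full health. A \emph{distribution} is a list $d=[d_1,\dots,d_n]$ of profiles, and $D$ is the set of all distributions. Social preferences are a complete and transitive relation $\succsim$ on $D$. A function $E:D\to\R$ \emph{represents} them if $d\succsim d'\iff E[d]\ge E[d']$.

We use three abbreviations.
\begin{itemize}
\item For $c\ge0$, $cd$ is the distribution $d$ with every lifetime multiplied by $c$.
\item A number $t$ in the place of a profile stands for $(a_\ast,1,t)$.
\item A list of fewer than $n$ profiles stands for the distribution obtained by appending copies of the profile $0=(a_\ast,1,0)$.
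\end{itemize}
Thus, in $[t]$ the first individual lives $t$ years at full health and productivity, and all other lifetimes are zero.

\subsection{Core axioms}

\emph{CORE} consists of eight axioms, stated formally in the Appendix. Names are irrelevant (ANON), and so are individuals who are unaffected by a choice (SEP). Preferences are continuous in productivity and lifetime (CONT). Health and productivity do not count at zero lifetime (ZERO), and raising either to its top level does no harm (FHPS). At full health and productivity, a longer life is strictly better (LMFHP). No lifetime is worse than zero (PLD). Lastly, when everyone is fully healthy and productive, a progressive transfer of lifetime is a strict improvement (PDTFHP).

\section{General power evaluation functions}

\emph{Time scale independence} asks that the unit of time have no effect on rankings.

\axiom{TSI} For all $d,d'\in D$ and $c>0$, $d\succsim d'\iff cd\succsim cd'$.
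\medskip

The evaluation functions to be characterized are
\begin{equation}\label{power}
E^{\gamma\varphi}[d]=\sum_{i=1}^n\varphi(a_i,p_i)\,t_i^\gamma ,
\end{equation}
where $0<\gamma<1$, and $\varphi:A\times[0,1]\to[0,1]$ is continuous in $p$ and satisfies $\varphi(a_\ast,1)=1$, $\varphi(a,p)\le\varphi(a_\ast,p)$ and $\varphi(a,p)\le\varphi(a,1)$ for all $(a,p)$.

\begin{theorem}[Hansen et al., 2026, Theorem 3]\label{main}
Let $n\ne2$. These conditions are equivalent:
\begin{enumerate}
\item $\succsim$ has a representation of the form \eqref{power}.
\item CORE and TSI hold.
\end{enumerate}
\end{theorem}

The original statement does not mention the population size, although Debreu's theorem requires three or more individuals. The exception we make is unavoidable, as the result is false for $n=2$.

\begin{example}\upshape
Let $n=2$ and $E[d]=t_1+t_2+\min\{t_1,t_2\}$. As $E$ is strictly increasing in each lifetime and ignores the other attributes, SEP holds. A progressive transfer keeps the sum and raises the minimum, so PDTFHP holds. TSI and the rest of CORE are immediate. Now $[1,1]\sim[3,0]$, $[3,1]\sim[5,0]$ and $[7,1]\sim[9,0]$. Under \eqref{power}, these would give $3^\gamma=2$, $5^\gamma=3$ and $7^\gamma=9^\gamma-1=3$, which is impossible.
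\end{example}

A weaker axiom imposes scale independence only at full health and productivity.

\axiom{TSIFHP} The equivalence in TSI holds whenever $d=[t_1,\dots,t_n]$ and $d'=[t'_1,\dots,t'_n]$.
\medskip

It leads to the larger family
\begin{equation}\label{hpye}
E^{\gamma f}[d]=\sum_{i=1}^n f(a_i,p_i,t_i)^\gamma ,
\end{equation}
where $0<\gamma<1$, and $f\ge0$ is continuous in $(p,t)$ and satisfies $f(a_\ast,1,t)=t$, $f(a,p,t)\le f(a_\ast,p,t)$ and $f(a,p,t)\le f(a,1,t)$. Under \eqref{hpye} we have $d\sim[f(d_1),\dots,f(d_n)]$, so $f$ is the \emph{healthy productive years equivalent}.

\begin{corollary}[Hansen et al., 2026, Theorem 2]\label{corhpye}
Let $n\ge3$. These conditions are equivalent:
\begin{enumerate}
\item $\succsim$ has a representation of the form \eqref{hpye}.
\item CORE and TSIFHP hold.
\end{enumerate}
\end{corollary}

\section{Compromises between health and productivity}

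Further axioms determine the shape of $\varphi$. The first two concern who receives a productivity gain, and the third concerns unproductive individuals. The last two are the analogues for productivity of TSI and PDTFHP.

\axiom{PICT} If $t_i=t_j$, $c>0$ and $p_i+c,\,p_j+c\le1$, then adding $c$ to $p_i$ is indifferent to adding $c$ to $p_j$.

\axiom{PICHT} The requirement in PICT holds whenever $a_i=a_j$.

\axiom{TIUP} If $p_i=0$, then changing $t_i$ yields an indifferent distribution.

\axiom{PSI} The ranking of two distributions is unchanged when all productivities in both are multiplied by the same $c\in(0,1)$.

\axiom{PDTFHCT} If everyone has full health, $t_i=t_j>0$ and $0<\rho<(p_j-p_i)/2$, then replacing $(p_i,p_j)$ by $(p_i+\rho,p_j-\rho)$ is a strict improvement.\footnote{We make explicit that the common lifetime is positive. Otherwise the axiom would contradict ZERO.}
\medskip

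In the next statement, $q:A\to[0,1]$ denotes a function with $q(a_\ast)=1$.

\begin{corollary}[Hansen et al., 2026, Theorems 4--7]\label{corshape}
Let $n\ge3$. For each item below, CORE, TSI and the axioms named hold if and only if $\succsim$ has a representation \eqref{power} with $\varphi$ of the form shown.
\begin{enumerate}
\item PICHT: $\varphi(a,p)=r(a)+s(a)p$, where $r,s\ge0$, $r(a)\le r(a_\ast)$ and $r(a)+s(a)\le r(a_\ast)+s(a_\ast)=1$.
\item PICHT and TIUP: $\varphi(a,p)=q(a)p$.
\item PICT: $\varphi(a,p)=\sigma q(a)+(1-\sigma)p$, where $0\le\sigma\le1$.
\item PSI and PDTFHCT: $\varphi(a,p)=q(a)p^\varepsilon$, where $0<\varepsilon<1$.
\end{enumerate}
\end{corollary}

\section{Discussion}

Our proof obtains additivity and the power form at the same moment, so no unknown transformation of lifetimes has to be constructed and then identified. It also shows that a single judgment fixes the degree of inequality aversion. If one healthy and productive year for each of two individuals is exactly as good as $T$ such years for one of them, then $\gamma=\log2/\log T$.

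The argument has two limits. It needs zero lifetimes in the domain, as they are in this model, and hence says nothing about the logarithmic and negative-power forms that arise when lifetimes must be positive. It also needs scale independence. We therefore do not reprove Theorem 1 of Hansen et al.\ (2026), which concerns CORE alone. None of the proofs below uses it.

\section{Appendix: Proofs of the results}

\subsection*{CORE axioms}

Each axiom applies to all $d,d'\in D$ and $i,j\in N$. We write $d_{-S}$ for the profiles of the individuals outside $S$.

\axiom{ANON} $d\sim[d_{\pi(1)},\dots,d_{\pi(n)}]$ for every permutation $\pi$ of $N$.

\axiom{SEP} $[d_S,d_{-S}]\succsim[d'_S,d_{-S}]\iff[d_S,d'_{-S}]\succsim[d'_S,d'_{-S}]$ for every $S\subseteq N$.

\axiom{CONT} With the health states in $d$ fixed, $\{d:d\succsim d'\}$ and $\{d:d'\succsim d\}$ are closed in $([0,1]\times\R_+)^n$.

\axiom{ZERO} If $t_i=0$, then $d\sim[(a,p,0),d_{-i}]$ for all $(a,p)$.

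\axiom{FHPS} $[(a_\ast,p_i,t_i),d_{-i}]\succsim d$ and $[(a_i,1,t_i),d_{-i}]\succsim d$.

\axiom{LMFHP} $[(a_\ast,1,t),d_{-i}]\succ[(a_\ast,1,t'),d_{-i}]$ whenever $t>t'$.

\axiom{PLD} $d\succsim[(a_i,p_i,0),d_{-i}]$.

\axiom{PDTFHP} If $d=[t_1,\dots,t_n]$ and $0<\tau<(t_j-t_i)/2$, then $[t_i+\tau,t_j-\tau,d_{-\{i,j\}}]\succ d$.

\subsection*{Proof of Theorem \ref{main}}

The function \eqref{power} is a symmetric sum of continuous, nonnegative terms that vanish at zero lifetime. This gives ANON, SEP, CONT, ZERO and PLD. The inequalities on $\varphi$ give FHPS. As $t^\gamma$ is strictly increasing, strictly concave and homogeneous, LMFHP, PDTFHP and TSI hold too.

For the converse, assume CORE and TSI. Steps 2--4 take $n\ge3$.

\step{1} \emph{There is a representation $W:D\to\R_+$, continuous in productivities and lifetimes, such that $W[t]=t$ and $W[cd]=cW[d]$ for all $t,c\ge0$.}

Fix $d$. By PLD and ZERO, $d\succsim 0d\sim[0]$, and by LMFHP, $[1]\succ[0]$. Since $\frac1kd\to0d$, CONT gives a $k$ with $[1]\succ\frac1kd$. By TSI, $[k]\succsim d$. Hence the closed sets $\{t:d\succsim[t]\}$ and $\{t:[t]\succsim d\}$ are nonempty. They cover $\R_+$, so they have a common point, which we call $W[d]$.

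By LMFHP, this point is unique, $W[t]=t$, and $W$ represents $\succsim$. Homogeneity follows from TSI (from ZERO if $c=0$). For fixed health states, the sets $\{W\ge t\}$ and $\{W\le t\}$ are closed by CONT, so $W$ is continuous.

\step{2} \emph{Define $x\oplus y=W[x,y]$ for $x,y\ge0$. For nonempty lists of profiles $u,v$ of total length at most $n$, and for all $x,y\ge0$,}
\begin{align}
W[u,v]&=W[u]\oplus W[v],\label{merge}\\
(x\oplus y)^2&=(x^2\oplus y^2)\oplus(xy\oplus xy).\label{square}
\end{align}

The distributions $[u]$ and $[W[u]]$ are indifferent, and both have only zeros beyond the length of $u$. By SEP we may put $v$ in place of some of those zeros, and by ANON we may reorder. Thus $[u,v]\sim[W[u],v]$. Treating $v$ in the same way gives $[u,v]\sim[W[u],W[v]]$, which is \eqref{merge}.

As $n\ge3$, \eqref{merge} yields $(x\oplus y)\oplus z=W[x,y,z]=x\oplus(y\oplus z)$. Moreover, $\oplus$ is commutative by ANON, and $c(x\oplus y)=cx\oplus cy$ by Step 1. Expanding $(x\oplus y)(x\oplus y)$ with these three rules gives \eqref{square}.

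\step{3} \emph{There is $\gamma>0$ such that $(x\oplus y)^\gamma=x^\gamma+y^\gamma$ for all $x,y\ge0$.}

By LMFHP, $1\oplus1>1$, so we can choose $\gamma>0$ with $(1\oplus1)^\gamma=2$. On the compact curve $\{(x,y)\in\R_+^2:x^\gamma+y^\gamma=1\}$, the function $(x\oplus y)^\gamma$ is continuous and, by LMFHP, positive. Let $m>0$ be its minimum and $M$ its maximum. By homogeneity,
\begin{equation}\label{bounds}
m(x^\gamma+y^\gamma)\le(x\oplus y)^\gamma\le M(x^\gamma+y^\gamma)\qquad\text{for all }x,y\ge0 .
\end{equation}

Take a point $(x,y)$ of the curve at which $M$ is attained. If $xy=0$, then $M=(1\oplus0)^\gamma=1$. Otherwise let $\lambda=2x^\gamma y^\gamma>0$, so that $(xy\oplus xy)^\gamma=\lambda$ and $x^{2\gamma}+y^{2\gamma}=1-\lambda$. Raise \eqref{square} to the power $\gamma$ and apply \eqref{bounds} twice:
\[
M^2\le M\big((x^2\oplus y^2)^\gamma+\lambda\big)\le M\big(M(1-\lambda)+\lambda\big).
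\]
Dividing by $M$ leaves $\lambda M\le\lambda$, so $M\le1$. At a point where $m$ is attained, the same computation holds with $m$ in place of $M$ and the inequalities reversed, so $m\ge1$. The claim now follows from \eqref{bounds}.

\step{4} \emph{$W^\gamma$ has the form \eqref{power}.}

Let $\varphi(a,p)=W[(a,p,1)]^\gamma$. By repeated use of \eqref{merge} and Step 3, and then by homogeneity,
\[
W[d]^\gamma=\sum_{i=1}^nW[d_i]^\gamma=\sum_{i=1}^n\varphi(a_i,p_i)\,t_i^\gamma .
\]
By Step 1, $\varphi$ is nonnegative and continuous in $p$, and $\varphi(a_\ast,1)=1$. By FHPS, $\varphi(a,p)\le\varphi(a_\ast,p)\le1$ and $\varphi(a,p)\le\varphi(a,1)$. By PDTFHP, $[\frac14,\frac34]\succ[0,1]$. That is, $(\frac14)^\gamma+(\frac34)^\gamma>1$, which forces $\gamma<1$.

\medskip
If $n=1$, Step 1 gives $W[(a,p,t)]=t\,W[(a,p,1)]$, so the same definition of $\varphi$ works with any $\gamma\in(0,1)$.\done

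\subsection*{Proof of Corollary \ref{corhpye}}

The conditions on $f$ imply $0\le f(a,p,t)\le t$, and the axioms are then verified for \eqref{hpye} just as they were for \eqref{power}.

For the converse, let $z=(a,p,t)$ be a profile. FHPS, PLD and ZERO give $[t]\succsim[z]\succsim[0]$. With these bounds in hand, the connectedness argument of Step 1 needs no scale independence. It gives a unique $f(z)$ with $[z]\sim[f(z)]$, and $f$ is continuous in $(p,t)$ by CONT. Clearly $f(a_\ast,1,t)=t$, and FHPS gives the inequalities required of $f$. By SEP and ANON we may replace one profile at a time, so $d\sim[f(d_1),\dots,f(d_n)]$.

Now let $d\succsim'd'$ mean $[t_1,\dots,t_n]\succsim[t'_1,\dots,t'_n]$. The relation $\succsim'$ inherits CORE, and it satisfies TSI because $\succsim$ satisfies TSIFHP. By Theorem \ref{main}, there is $\gamma\in(0,1)$ such that $\sum_it_i^\gamma$ represents $\succsim$ on distributions of the form $[t_1,\dots,t_n]$. Hence $\sum_if(d_i)^\gamma$ represents $\succsim$ on $D$.\done

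\subsection*{Proof of Corollary \ref{corshape}}

By Theorem \ref{main}, we may assume \eqref{power} and translate each additional axiom into a condition on $\varphi$. For items 1--3 we follow Hansen et al.\ (2026).

PICHT says that $\varphi(a,p+c)-\varphi(a,p)$ does not depend on $p$. Affine functions have this property. Conversely, the property makes $\varphi(a,\cdot)$ agree with its chord over $[0,1]$ at all dyadic points, and hence everywhere by continuity. So PICHT is equivalent to $\varphi(a,p)=r(a)+s(a)p$, and the restrictions on $\varphi$ become those in item 1. TIUP then says that $r=0$, which gives item 2 with $q=s$. PICT says, in addition to PICHT, that $s$ is constant. This gives item 3 with $\sigma=r(a_\ast)$ and $q=r/\sigma$ (or $q\equiv1$ if $\sigma=0$).

The form in item 4 satisfies PSI and PDTFHCT because $p^\varepsilon$ is homogeneous and strictly concave. Conversely, applying PSI to $[(a,p,1)]\sim[\varphi(a,p)^{1/\gamma}]$ gives
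\[
\varphi(a,cp)=\varphi(a_\ast,c)\,\varphi(a,p)
\]
for $0<c<1$, and hence for $0\le c\le1$ by continuity. Let $q=\varphi(\cdot,1)$ and $v=\varphi(a_\ast,\cdot)$. Then $\varphi(a,p)=q(a)v(p)$ and $v(cp)=v(c)v(p)$. Consequently $v(2^{-x})=v(\frac12)^x$ for rational $x>0$, and so for all $x>0$. Letting $x\to0$ shows that $v(\frac12)>0$. Thus $v(p)=p^\varepsilon$ on $(0,1]$ for some $\varepsilon\ge0$. PDTFHCT gives $v(\frac12)+v(\frac34)>v(\frac14)+v(1)$, which no convex function satisfies. Therefore $0<\varepsilon<1$, and $v(0)=0$ by continuity.\done

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aubrun, G., Nechita, I. (2011). The multiplicative property characterizes $\ell_p$ and $L_p$ norms. arXiv:1102.2618.

\item Bohnenblust, F. (1940). An axiomatic characterization of $L_p$-spaces. \emph{Duke Mathematical Journal} 6, 627--640.

\item Burk (Bergson), A. (1936). Real income, expenditure proportionality, and Frisch's ``New methods of measuring marginal utility''. \emph{Review of Economic Studies} 4, 33--52.

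\item Debreu, G. (1960). Topological methods in cardinal utility theory. In Arrow, K.J., Karlin, S., Suppes, P. (eds.), \emph{Mathematical Methods in the Social Sciences, 1959}. Stanford University Press.

\item Gardner, R.J., Hug, D., Weil, W. (2013). Operations between sets in geometry. \emph{Journal of the European Mathematical Society} 15, 2297--2352. arXiv:1205.4327.

\item Hansen, K.S., Moreno-Ternero, J.D., \O sterdal, L.P. (2024). Productivity and quality-adjusted life years: QALYs, PALYs and beyond. \emph{Journal of Health Economics} 95, 102885. arXiv:2404.04121.

\item Hansen, K.S., Moreno-Ternero, J.D., \O sterdal, L.P. (2026). Integrating equity and productivity in health evaluation. arXiv:2605.01763.

\item Hougaard, J.L., Moreno-Ternero, J.D., \O sterdal, L.P. (2013). A new axiomatic approach to the evaluation of population health. \emph{Journal of Health Economics} 32, 515--523.

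\item Kolmogorov, A.N. (1930). Sur la notion de la moyenne. \emph{Atti della Accademia Nazionale dei Lincei, Rendiconti} 12, 388--391.

\item Lieb, E.H. (1990). Gaussian kernels have only Gaussian maximizers. \emph{Inventiones Mathematicae} 102, 179--208.

\item Nagumo, M. (1930). \"Uber eine Klasse der Mittelwerte. \emph{Japanese Journal of Mathematics} 7, 71--79.

\item Samuelson, P.A. (1965). Using full duality to show that simultaneously additive direct and indirect utilities implies unitary price elasticity of demand. \emph{Econometrica} 33, 781--796.
\end{list}

\end{document}
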